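\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcounter{claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{claim}{\refstepcounter{claim}\par\medskip\noindent{\it Claim~\theclaim.~}}{\par\medskip}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclaim.~}}{$\,\triangleleft$\par\medskip}

\newcommand{\prob}[1]{\mathsf{P}[#1]}
\newcommand{\mean}{\mathsf{E}}
\newcommand{\bind}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\title{How many matrix-vector multiplications canonize a random graph?}
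\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $\kappa(G)$ be the least $k$ such that the numbers of outgoing walks of lengths
  $1,\ldots,k$ tell all vertices of $G$ apart. Verbitsky and Zhukovskii proved that
  $\kappa(G(n,1/2))=3$ with high probability. We determine $\kappa(G(n,p))$ throughout the range
  of $p$ in which it is finite with high probability. It is concentrated on at most two
  consecutive values near $\sqrt{8\ln n/\ln d}$, where $d=np(1-p)$, and for each fixed $k\ge3$
  the property $\kappa\le k$ has the threshold $d=n^{8/(k(k+1))}$. For $p=1/2$, we show that
  three lengths fail with probability $\Theta(1/n)$, and that the walks of length 3 alone
  suffice with high probability.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $G$ be a graph with adjacency matrix $A$, and let $\one$ be the all-ones vector.
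The entry of $A^k\one$ at a vertex $x$, denoted by $w_k(x)$, counts the walks of length $k$
that start at $x$. Put $\bw_k(x)=(w_1(x),\ldots,w_k(x))$, and say that two distinct vertices
$x$ and $y$ \emph{collide at length $k$} if $\bw_k(x)=\bw_k(y)$. We write $\kappa(G)$ for the
least $k$ at which no two vertices collide, with $\kappa(G)=\infty$ if there is no such $k$.
Walk counts are preserved by isomorphisms, so $\bw_k$ is a canonical labeling of $G$
whenever $k\ge\kappa(G)$.

Verbitsky and Zhukovskii \cite{VZ} proved that $\kappa(G(n,1/2))=3$ with high probability,
and that $\kappa(G(n,1/2))>3$ with probability $O(n^{-1/2})$. Our main result determines
$\kappa$ for the binomial random graph $G(n,p)$ of any density. Throughout the paper,
$d=np(1-p)$, and $s=s(n,p)$ is the positive root of
$$
s(s+1)=\frac{8\ln n}{\ln d}.
$$

\begin{theorem}\label{thm:main}
  Let $G=G(n,p)$, where $d-\ln n\to\infty$.
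  \begin{enumerate}[\bf 1.]
  \item
    For every fixed $\varepsilon>0$, with high probability
    $s-\varepsilon<\kappa(G)<s+1+\varepsilon$.
  \item
    For every fixed $k\ge2$,
    $$
    \prob{\kappa(G)\le k}\to
    \begin{cases}
      1&\text{if }d\gg n^{8/(k(k+1))},\\
      0&\text{if }d\ll n^{8/(k(k+1))}.
    \end{cases}
    $$
  \end{enumerate}
\end{theorem}

The assumption on $d$ is necessary. If it fails, then along a subsequence $G$ or its complement
has two isolated vertices with probability bounded away from 0, and then $\kappa(G)=\infty$.
Part 1 leaves at most two values for $\kappa(G)$, and only the value $\lceil s\rceil$
if $s$ stays away from the integers. For $p=1/2$ we have $s\to2.37\ldots$, which gives the
value 3 of \cite{VZ}. By Part 2, the thresholds for $k=3,4,5$ are $p=n^{-1/3}$, $n^{-3/5}$,
and $n^{-11/15}$. We do not determine the limiting probability inside the threshold windows.

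We also strengthen the result of \cite{VZ} in its original setting.

\begin{theorem}\label{thm:three}\hfill
  \begin{enumerate}[\bf 1.]
  \item
    If $d\gg n^{2/3}$, then $\prob{\kappa(G(n,p))>3}=\Theta(n^2/d^3)$.
    For $p=1/2$, this probability is $\Theta(1/n)$.
  \item
    In $G(n,1/2)$, the numbers $w_3(x)$ are pairwise distinct with probability at least
    $1-n^{-1/2+o(1)}$.
  \end{enumerate}
\end{theorem}

The algorithm behind these statements starts with the degree vector $A\one$ and keeps
multiplying by $A$ until the labels $\bw_k(x)$ are distinct, giving up at $k=n$.

\begin{corollary}\label{cor:alg}
  Let $p\le1/2$ and $d-\ln n\to\infty$. With high probability, this algorithm canonizes $G(n,p)$
  after at most $\lceil s\rceil$ matrix-vector multiplications, and each label has
  $O(\log n)$ bits.
\end{corollary}

The bound on the labels holds because all degrees are at most $d^2$ with high probability,
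so that a label has $O(s^2\log d)$ bits.

The classical way to canonize a random graph is color refinement, analyzed for $p=1/2$ by
Babai, Erd\H{o}s, and Selkow \cite{BES}. Later work \cite{CP,MR,GRS} showed that three rounds
of it suffice when $(1+\delta)\ln n/n\le p\le1/2$, and canonization at all densities is achieved
in \cite{AKM,VZsparse}. Walk counts carry less information than the refined colors
\cite[Section~3]{VZ}, and Theorem~\ref{thm:main} measures the loss: when $d=n^{o(1)}$,
the number of multiplications needed is unbounded. On the linear-algebraic side,
O'Rourke and Touri \cite{OT} proved that the vectors $\one,A\one,\ldots,A^{n-1}\one$ of
$G(n,1/2)$ are linearly independent with high probability, which implies $\kappa<\infty$.
Fuhlbr\"uck, K\"obler, Verbitsky, and Zhukovskii \cite{FKVZ} proved that closed walks of length
at most 4 separate the vertices of $G(n,1/2)$. We know of no earlier estimate of
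$\kappa(G(n,p))$ for $p\to0$.

\paragraph{Short identifiers in anonymous networks.}
A node can compute $w_{k+1}$ by adding up the values of $w_k$ broadcast by its neighbors.
Thus, if the nodes know $\lceil s\rceil$, Corollary~\ref{cor:alg} gives them unique identifiers
of $O(\log n)$ bits in $O(s)$ rounds with messages of $O(\log n)$ bits.
Rybicki, Verbitsky, and Zhukovskii \cite{RVZ} obtain such identifiers in one round by a different
labeling, provided that $n^{\varepsilon-1}\le p\le1/2$. Walk counts need more rounds,
but they work down to the connectivity threshold.

\paragraph{Outline of proofs.}
If two vertices collide at length $j-1$, then the difference of their $j$-th walk counts
behaves like a centered normal variable with variance $2d^j$. This suggests that they collide
at length $k$ with probability close to
$$
q_k=\prod_{j=1}^k(4\pi d^j)^{-1/2},
$$
and $s$ is the solution of $n^2d^{-s(s+1)/4}=1$.

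Section~\ref{s:poly} treats the case $d\ge n^{\Omega(1)}$. We bound collision probabilities from
above by exposing the graph layer by layer, so that each walk count is linear in the unexposed
edges. This extends the argument used in \cite{VZ} for $k=3$. When the layers run out, we gain
a further factor from switchings that preserve the degrees. Switchings are combined with
Littlewood--Offord type bounds also in \cite{IMMPTZ}, for random regular graphs.
As in \cite{VZ}, collisions are found by the second moment method. In place of a local limit
theorem, we use that the walk counts of two vertices are essentially independent and identically
distributed given the rest of the graph. Their difference then has a non-negative Fourier
transform, and Fatou's lemma yields a lower bound with the exact constant.

Section~\ref{s:sparse} treats the case $d=n^{o(1)}$, where $k$ is unbounded and the relevant
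neighborhoods are trees. The main task there is to show that $\bw_k$ typically takes only
$e^{O(k)}d^{k(k+1)/4}$ values on a Galton--Watson tree. We start from the standard resolvent
recursion on trees and the substitution that generates the Chebyshev polynomials.

\section{Preliminaries}\label{s:prelim}

The complement of $G$ has adjacency matrix $J-I-A$, where $J$ is the all-ones matrix.
The span of $\one,A\one,\ldots,A^k\one$, and hence $\kappa$, is therefore unchanged by
complementation. From now on, $G=G(n,p)$ with $p\le1/2$, so that $d\le np\le2d$.
By passing to subsequences, we may assume that $\ln d/\ln n$ converges.
We abbreviate ``with probability $1-n^{-\omega(1)}$'' to \emph{w.o.p.}, and we put
$\gamma(x)=1-\cos x$.

\subsection{Probability preliminaries}

We use Chernoff's bounds in the following form. If $X$ has mean $\mu$ and is either Poisson or a
sum of independent variables with values in $[0,1]$, then
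$\prob{X\le\mu-t}\le e^{-t^2/(2\mu)}$ and $\prob{X\ge\mu+t}\le e^{-t^2/(2\mu+t)}$.
We also use Erd\H{o}s's theorem \cite{E} that a sum of $N$ non-zero reals with independent uniform
signs takes any given value with probability $O(N^{-1/2})$. The next lemma is the usual starting
point of Fourier proofs of such bounds; cf.~\cite{Halasz}.

\begin{lemma}\label{lem:fourier}
  Let $X=\sum_ec_eX_e$, where $c_e\in\bZ^r$ and the $X_e\sim\bind(1,p)$ are independent. Then
  $$
  \max_z\prob{X=z}\le(2\pi)^{-r}\int_{[-\pi,\pi]^r}
  \exp\Big(-p(1-p)\sum_e\gamma(\langle\theta,c_e\rangle)\Big)\,d\theta.
  $$
  In particular, $\bind(N,p)$ takes each value with probability $O((Np)^{-1/2})$.
\end{lemma}

\begin{proof}
  Apply Fourier inversion and the identity $|\mean e^{\ii xX_e}|^2=1-2p(1-p)\gamma(x)$.
  For the last statement, note that
  \begin{equation}\label{eq:laplace}
    \frac1{2\pi}\int_{-\pi}^\pi e^{-a\gamma(x)}dx=(1+o(1))(2\pi a)^{-1/2}
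    \quad\text{as }a\to\infty.\qedhere
  \end{equation}
\end{proof}

Let $M_i$ be the $i$-th moment of the semicircle law on $[-2,2]$. It is a Catalan number for
even $i$ and 0 for odd $i$. The monic Chebyshev polynomials of the second kind are orthonormal
for this law, and therefore
\begin{equation}\label{eq:hankel}
  \det(M_{i+j-2})_{1\le i,j\le k}=1.
\end{equation}
The following estimates come from Wigner's counting argument.

\begin{lemma}\label{lem:moments}
  Let $d\to\infty$ and $B=A'-pJ$, where $A'$ is the adjacency matrix of $G(n,p)$ or of
  $G(n-2,p)$. For fixed $i$ and $l$, and every vertex $v$,
  $$
  \mean(B^i\one)_v^{2l}=O(d^{il}),\qquad
  \mean\tr B^{2i}=O(nd^i),\qquad
  \mean\,\one^\top B^i\one=(M_i+o(1))nd^{i/2}.
  $$
\end{lemma}

\begin{proof}
  By the binomial formula, it is enough to prove this for $B+pI$, which has zero diagonal and
  centered entries. The first expectation is then a sum over $2l$-tuples of walks from $v$ in the
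  complete graph. A tuple contributes only if each edge it uses is traversed at least twice.
  The union of such a tuple is connected, so it has $e\le il$ edges and at most $e$ vertices
  besides $v$. Its contribution is at most $p^e$ in absolute value. There are $O(1)$ shapes of
  tuples, and each shape contributes $O((np)^{il})$. The same count for a single walk gives the
  second estimate. In the third, each shape contributes $o(nd^{i/2})$ unless it is a tree with
  $i/2$ edges, all traversed twice. There are $M_i$ such shapes, and each contributes
  $(1+o(1))nd^{i/2}$.
\end{proof}

\subsection{Exposing the graph layer by layer}\label{ss:layers}

Fix a set $R$ of vertices, called \emph{roots}, and condition on an arbitrary value of $G[R]$.
All estimates will be uniform in this value. Let $S_i$ and $U_i$ be the sets of vertices at
distance exactly $i$ and at least $i$ from $R$, respectively. Let $\cF_0$ be the trivial
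$\sigma$-algebra. For $i\ge1$, let $\cF_i$ record the adjacency of all pairs not contained in
$U_i$. Then $\cF_i$ determines $S_i$, $U_{i+1}$, and all walks of length at most $i$ from $R$.
Given $\cF_i$, the unexposed pairs are edges independently with probability~$p$.

Let $u_i(v)\in\bZ^R$ list the numbers of walks of length $i$ from the roots to $v$.
For $i\ge1$, we have
\begin{align}
  (w_{i+1}(x))_{x\in R}&=\sum_{\{v,v'\}\subseteq U_i}(u_i(v)+u_i(v'))A_{vv'}
  +(\text{an $\cF_i$-measurable vector}),\label{eq:linear}\\
  u_i(v)&=\sum_{y\in S_{i-1}}u_{i-1}(y)A_{yv}\qquad\text{for }v\in U_i.\label{eq:u}
\end{align}
By \eqref{eq:u}, the vectors $u_i(v)$ for $v\in U_i$ are independent and identically distributed
given~$\cF_{i-1}$.

Define the \emph{private sets} of a root $x$ as follows. Put $P_0(x)=\{x\}$, and let $P_{i+1}(x)$
consist of the vertices of $U_{i+1}$ that have exactly one neighbor in $S_i$, this neighbor being
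in $P_i(x)$. If $v\in P_i(x)$, then $u_i(v)$ is the unit vector $e_x$. Given $\cF_i$,
\begin{equation}\label{eq:growth}
  \begin{aligned}
  |P_{i+1}(x)|&\sim\bind\big(|U_{i+1}|,\ |P_i(x)|\,p(1-p)^{|S_i|-1}\big),\\
  |U_{i+2}|&\sim\bind\big(|U_{i+1}|,\ (1-p)^{|S_i|}\big).
  \end{aligned}
\end{equation}

We will compare $r\in\{1,2\}$ pairs of roots $(x_i,y_i)$, $i\le r$. These vertices are distinct,
except that $y_1=y_2$ is allowed. Put
$$
D_j=(w_j(x_i)-w_j(y_i))_{i\le r}\in\bZ^r.
$$

\section{Random graphs of polynomial degree}\label{s:poly}

In this section, $d\ge n^c$ for a constant $c>0$, and $k$ and $|R|$ are fixed.

\subsection{Upper bounds for the collision probability}

\begin{lemma}\label{lem:upper}
  Let $k\ge2$ and $d^{k-2}=O(n)$. For $j\le k$, let $z_j$ be an $\cF_{j-1}$-measurable vector. Then
  $$
  \prob{D_j=z_j\text{ for all }j\le k}=O(q_k^r),
  $$
  uniformly in the $z_j$. If $d^{k-2}=o(n)$ and the $r$ pairs are disjoint, then this probability
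  is at most $(1+o(1))q_k^r$.
\end{lemma}

\begin{proof}
  We call the situation in the last sentence the \emph{sharp case}. It suffices to show for each
  $j\le k$ that w.o.p.\ $\max_z\prob{D_j=z\mid\cF_{j-1}}$ is $O(d^{-rj/2})$, and at most
  $(1+o(1))(4\pi d^j)^{-r/2}$ in the sharp case.

  W.o.p.\ all degrees are $O(d)$. Then $p|S_i|=O(d^{i+1}/n)$, which for $i\le k-3$ is bounded,
  and is $o(1)$ in the sharp case. Applying Chernoff's bound to \eqref{eq:growth} inductively,
  we see that w.o.p.
  \begin{equation}\label{eq:sizes}
    |U_{i+1}|=\Omega(n)\quad\text{and}\quad|P_i(x)|=\Omega(d^i)
    \qquad\text{for }i\le k-2,\ x\in R.
  \end{equation}
  In the sharp case, these sizes are $(1+o(1))n$ and $(1+o(1))d^i$.

  For $\theta\in[-\pi,\pi]^r$, put $\vartheta=\sum_i\theta_i(e_{x_i}-e_{y_i})$ and
  $\Lambda=\sum_{x\in R}\gamma(\vartheta_x)$. Then $\Lambda\ge\sum_i\gamma(\theta_i)$, and hence
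  $|\vartheta|^2=O(\Lambda)$. For disjoint pairs, $\Lambda=2\sum_i\gamma(\theta_i)$.
  If $j=1$, then the integrand in Lemma~\ref{lem:fourier} is $\exp(-(n-|R|)p(1-p)\Lambda)$,
  and we are done by \eqref{eq:laplace}.

  Let $j\ge2$. Condition on an outcome of $\cF_{j-2}$ with the above sizes, and put
  $$
  m=|U_{j-1}|,\qquad N=\min_{x\in R}|P_{j-2}(x)|,\qquad
  \mu=Np(1-p),\qquad\sigma^2=p(1-p)m^2\mu.
  $$
  We have $\sigma^2=\Omega(d^j)$, and $\sigma^2=(1+o(1))d^j$ in the sharp case.
  Let $\xi_v=\langle\vartheta,u_{j-1}(v)\rangle$. By \eqref{eq:linear} and Lemma~\ref{lem:fourier},
  \begin{equation}\label{eq:Psi}
    \max_z\prob{D_j=z\mid\cF_{j-1}}\le(2\pi)^{-r}\int e^{-p(1-p)\Psi(\theta)}d\theta,
    \qquad\Psi(\theta)=\sum_{\{v,v'\}\subseteq U_{j-1}}\gamma(\xi_v+\xi_{v'}).
  \end{equation}
  Put $\delta=d^{-1/4}$ and $\rho=1-e^{-2\mu\Lambda}$.

  \begin{claim}\label{cl:Psi}
    For each $\theta$, we have $\Psi(\theta)\ge(1-\delta)\binom m2\rho$ with probability
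    $1-e^{-\Omega(\sqrt d)}$, uniformly in~$\theta$.
  \end{claim}

  \begin{subproof}
    We may assume that $\rho>0$. Select $N$ vertices in each $P_{j-2}(x)$. For a pair $\{v,v'\}$,
    let $N_x\sim\bind(2N,p)$ count the edges between this pair and the vertices selected for $x$.
    By \eqref{eq:u}, $\xi_v+\xi_{v'}=\alpha+\eta$, where $\eta=\sum_x\vartheta_x(N_x-2Np)$ and
    $\alpha$ is independent of $\eta$. Let $Y=\gamma(\alpha+\eta)$. Then
    $$
    \mean[Y\mid\alpha]\ge1-|\mean e^{\ii\eta}|\ge\rho.
    $$
    We have $\mean\eta^2=O(\mu\Lambda)$ and $\mean\eta^4=O((\mu+\mu^2)\Lambda^2)$. Since
    $\gamma(x)\le\min(2,x^2)$ and $\rho=\Theta(\min(1,\mu\Lambda))$, it follows that
    $\mean\gamma(\eta)=O(\rho)$ and $\mean\gamma(\eta)^2=O((1+1/\mu)\rho^2)$.
    The inequality $\gamma(x+y)\le2\gamma(x)+2\gamma(y)$ gives first
    $\gamma(\alpha)\le2\mean[Y\mid\alpha]+2\mean\gamma(\eta)=O(\mean[Y\mid\alpha])$, and then
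    $$
    \mean[Y^2\mid\alpha]\le K\,\mean[Y\mid\alpha]^2\quad\text{with }K=O(1+1/\mu).
    $$
    The variable $Y'=\rho Y/\mean[Y\mid\alpha]$ satisfies $0\le Y'\le Y$, $\mean Y'=\rho$, and
    $\mean Y'^2\le K\rho^2$. Hence $\mean e^{-\lambda Y}\le\exp(-\lambda\rho+K\lambda^2\rho^2/2)$
    for all $\lambda\ge0$.

    We finish with Hoeffding's argument for $U$-statistics \cite{Hoeffding}.
    Let $m'=\lfloor m/2\rfloor$. The quantity $m'\Psi/\binom m2$ is the average, over all families
    of $m'$ disjoint pairs, of a sum of $m'$ independent copies of $Y$. By Jensen's inequality,
    its Laplace transform at $\lambda$ is at most $(\mean e^{-\lambda Y})^{m'}$.
    Markov's inequality with $\lambda=\delta/(K\rho)$ bounds the failure probability by
    $\exp(-\delta^2m'/(2K))$. Finally, $m'/K=\Omega(d)$ because $n\mu\ge d$.
  \end{subproof}

  By Fubini's theorem and Markov's inequality, w.o.p.\ the inequality of Claim~\ref{cl:Psi}
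  fails only on a set of $\theta$ of measure $n^{-\omega(1)}$. Outside this set, the integrand in
  \eqref{eq:Psi} is at most $\exp(-(1-o(1))\sigma^2\rho/(2\mu))$. If $\mu\Lambda>\delta$,
  this is $n^{-\omega(1)}$ because $\sigma^2/\mu=\Omega(nd)$. Otherwise it equals
  $\exp(-(1-o(1))\sigma^2\Lambda)$. By \eqref{eq:laplace}, the right-hand side of \eqref{eq:Psi}
  is $O(\sigma^{-r})$, and at most $(1+o(1))(4\pi\sigma^2)^{-r/2}$ in the sharp case.
\end{proof}

When $d^{k-2}\gg n$, the set $U_{k-1}$ is too small for this argument. The next lemma replaces
its last step.

\begin{lemma}\label{lem:switch}
  Let $k\ge4$, $d^{k-3}=O(n)$, and $d^{k-2}\gg n$. Then $\prob{\bw_k(1)=\bw_k(2)}=O(q_{k-1}/d)$.
\end{lemma}

\begin{proof}
  Take $R=\{1,2\}$ and $u=A^{k-2}(e_1-e_2)$. This vector is $\cF_{k-2}$-measurable, and
  \begin{equation}\label{eq:Dk}
    D_{k-1}=\sum_vu(v)\deg v,\qquad
    D_k=\sum_{\{v,v'\}}A_{vv'}\big(u(v)\deg v'+u(v')\deg v\big).
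  \end{equation}
  For an ordered pair $\alpha=(a,a')$, put $\Delta_\alpha=u(a)-u(a')$ and
  $\Delta'_\alpha=\deg a-\deg a'$.

  Expose $\cF_{k-3}$. By \eqref{eq:sizes} for $k-1$, w.o.p.\ $|U_{k-2}|=\Omega(n)$ and
  $|P_{k-3}(1)|=\Omega(d^{k-3})$. Choose in $U_{k-2}$ a set $T$ of $\Omega(n)$ vertices and two
  families $\mathcal I_0,\mathcal J$ of $\Omega(n)$ ordered pairs each, all mutually disjoint.
  The numbers $u(v)$ for $v\in U_{k-2}$ are independent. Each takes any given value with probability
  $O((p|P_{k-3}(1)|)^{-1/2})=o(1)$. Thus, w.o.p.\ the family
  $\mathcal I=\{\alpha\in\mathcal I_0:\Delta_\alpha\ne0\}$ has size $\Omega(n)$.

  Expose $\cF_{k-2}$. Call $(\alpha,\beta)\in\mathcal I\times\mathcal J$ a \emph{switch} if the edges
  between $\alpha=(a,a')$ and $\beta=(b,b')$ are exactly $ab,a'b'$ or exactly $ab',a'b$.
  These events are independent and have probability $2p^2(1-p)^2$, so w.o.p.\ there are
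  $\Omega(d^2)$ switches. Let $\mathcal G$ record the whole graph except for the choice between the
  two states of each switch. Given $\mathcal G$, these choices are independent and uniform.
  They affect neither $\cF_{k-2}$ nor the degrees, so $\mathcal G$ determines $D_1,\ldots,D_{k-1}$.
  By \eqref{eq:Dk}, $D_k$ is linear in the choices, and the two states of $(\alpha,\beta)$ differ by
  the $\mathcal G$-measurable increment
  $$
  \Delta_\alpha\Delta'_\beta+\Delta_\beta\Delta'_\alpha.
  $$

  We claim that w.o.p.\ at least half of the increments are non-zero. To see this, expose all pairs
  except those between $T$ and the vertices covered by $\mathcal J$. This fixes the set of switches
  and all $\Delta'_\alpha$ for $\alpha\in\mathcal I$. The numbers $\Delta'_\beta$ for
  $\beta\in\mathcal J$ remain independent, and each takes any given value with probability
  $O(d^{-1/2})$. As $\Delta_\alpha\ne0$, each increment vanishes with probability $O(d^{-1/2})$.
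  Grouping the switches by $\beta$, we write the number of zero increments as a sum of independent
  terms. W.o.p.\ each group has size $O(d)$, since the degrees are $O(d)$. Chernoff's bound now
  gives the claim with failure probability $e^{-\Omega(d)}$.

  By Erd\H{o}s's theorem, w.o.p.\ $\prob{D_k=0\mid\mathcal G}=O(1/d)$. It remains to apply
  Lemma~\ref{lem:upper} to the $\mathcal G$-measurable event $D_1=\ldots=D_{k-1}=0$.
\end{proof}

\subsection{A lower bound for the collision probability}

\begin{lemma}\label{lem:lower}
  If $k\ge2$ and $d^{k-2}=o(n)$, then $\prob{\bw_k(1)=\bw_k(2)}\ge(1-o(1))q_k$.
  If $k=3$, then this probability is $\Omega(q_3)$ with no upper bound on $d$.
\end{lemma}

\begin{proof}
  Let $\tilde w_j(1)$ be the walk counts of vertex 1 in $G-2$, and let $\tilde w_j(2)$ be those of
  vertex 2 in $G-1$. Let $\mathcal E$ be the event that $\tilde w_j(1)=\tilde w_j(2)$ for all
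  $j\le k$. The lemma follows from the next two claims.

  \begin{claim}\label{cl:transfer}
    $\prob{\bw_k(1)=\bw_k(2)}\ge\prob{\mathcal E}-o(q_k)$.
  \end{claim}

  \begin{subproof}
    We use generating functions in a formal variable $t$ that marks the length. For $x=1,2$,
    let $W_x$ count the walks from $x$ in $G$. Let $\tilde W_x$ and $C_x$ count the walks and the
    closed walks from $x$ that avoid the other vertex of $\{1,2\}$. Let $\Gamma$ count the walks
    from 1 to 2 with no inner vertex in $\{1,2\}$. Cutting a walk at its first visit to the other
    vertex gives $W_1=\tilde W_1+C_1\Gamma W_2$ and $W_2=\tilde W_2+C_2\Gamma W_1$. Hence
    $$
    (1+C_1\Gamma)(W_1-W_2)=\tilde W_1-\tilde W_2+(C_1-C_2)\Gamma W_1.
    $$
    On $\mathcal E$, the two vertices have equal degrees, so $t^3$ divides $C_1-C_2$.
    If, in addition, their distance is at least $k-2$, then $t^{k+1}$ divides the right-hand side,
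    and they collide at length~$k$.

    It remains to bound the probability that $\mathcal E$ holds and $G$ has a path of length
    $l\le k-3$ from 1 to 2. This is possible only for $k\ge4$. Fix such a path, let $R$ be its
    vertex set, and condition on $G[R]$. For $j\ge2$, a walk of length $j$ from $R$ that uses a pair
    inside $U_{j-1}$ never returns to $R$. It follows that $w_j(x)-\tilde w_j(x)$ is
    $\cF_{j-1}$-measurable, and this is also true for $j=1$. By Lemma~\ref{lem:upper},
    $\mathcal E$ has conditional probability $O(q_k)$. Summing over the paths gives
    $\sum_{l\le k-3}n^{l-1}p^l\,O(q_k)=O(q_kd^{k-3}/n)=o(q_k)$.
  \end{subproof}

  \begin{claim}\label{cl:fatou}
    $\prob{\mathcal E}\ge(1-o(1))q_k$ if $d^{k-2}=o(n)$, and $\prob{\mathcal E}=\Omega(q_3)$ if $k=3$.
  \end{claim}

  \begin{subproof}
    Let $H=G-\{1,2\}$, $B=A_H-pJ$, and $Q=(I-tB)^{-1}$. Let $b+p\one$ be the indicator vector of the
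    neighborhood of vertex 1 in $H$. Define the power series
    $$
    \ell=t\,b^\top Q\one,\qquad g=1+tp-t^2b^\top Qb,\qquad h=1-tp\,\one^\top Q\one.
    $$
    The adjacency matrix of $G-2$ is
    $\left(\begin{smallmatrix}-p&b^\top\\b&B\end{smallmatrix}\right)+pJ$.
    Write $W=\tilde W_1$, and let $y$ be the vector of the walk generating functions of the other
    vertices of $G-2$. With $a=1+tp(W+\one^\top y)$, we have $W=a-tpW+t\,b^\top y$ and
    $y=Q(a\one+tWb)$. Eliminating $y$ gives $gW=a(1+\ell)$ and $ah=1+tpW(1+\ell)$.
    Eliminating $a$ gives
    \begin{equation}\label{eq:schur}
      \frac{1+tpW}{hW}=\frac g{1+\ell}-\frac{tp\,\ell}h.
    \end{equation}

    For a series $f=\sum_jf_jt^j$, put $\|f\|_*=\max_{j\le k}|f_j|d^{-j/2}$. The symbols $O_P$ and
    $o_P$ denote bounds in probability. Let $\bar g=\mean[g\mid H]$. Given $H$, the coefficient
    $\ell_j$ is centered and has variance $p(1-p)|B^{j-1}\one|^2$. For $j\ge2$, the coefficient $g_j$
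    has conditional mean $-p(1-p)\tr B^{j-2}$ and conditional variance at most $2p\tr B^{2j-4}$.
    Lemma~\ref{lem:moments} therefore gives
    $$
    \|\ell\|_*=O_P(1),\qquad\|\bar g\|_*=O_P(1),\qquad\|g-\bar g\|_*=o_P(1).
    $$
    It also gives $h_j=O_P(d^{(j+1)/2})=O_P(d^j)$ for $j\ge1$, so the $j$-th coefficient of $1/h$
    is $O_P(d^j)$. As $\ell_0=0$, it follows that $\|tp\,\ell/h\|_*=O_P(pd^{(k-3)/2})$.
    This is $o_P(1)$ if $d^{k-2}=o(n)$, and it is always $O_P(1)$ if $k=3$. Define
    $$
    L=\frac{\bar ghW}{1+tpW}-1.
    $$
    By \eqref{eq:schur}, $\|L-\ell\|_*=o_P(1)$ in the first case, and $\|L\|_*=O_P(1)$ in the second.

    The coefficient $L_j$ equals $\tilde w_j(1)$ plus a function of $H$ and
    $\tilde w_1(1),\ldots,\tilde w_{j-1}(1)$. Thus, given $H$, the vector
    $Z=(\lfloor L_1\rfloor,\ldots,\lfloor L_k\rfloor)$ and the vector $(\tilde w_j(1))_{j\le k}$
    determine each other. Given $H$, the corresponding vector for vertex 2 is an independent copy
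    of $Z$. By Parseval's identity,
    \begin{equation}\label{eq:parseval}
      \prob{\mathcal E}=(2\pi)^{-k}d^{-k(k+1)/4}\int\Phi_n(\eta)\,d\eta,\quad
      \Phi_n(\eta)=\mean\Big|\mean\Big[e^{\ii\sum_j\eta_jd^{-j/2}Z_j}\Bigm|H\Big]\Big|^2,
    \end{equation}
    where the integral is over the box $|\eta_j|\le\pi d^{j/2}$. If $\|L\|_*=O_P(1)$, then
    $\Phi_n\ge1/4$ on a fixed neighborhood of the origin. This proves the statement for $k=3$.

    Now let $d^{k-2}=o(n)$, and fix $\eta\in\mathbb R^k$. We have
    $$
    \sum_j\eta_jd^{-j/2}Z_j=\sum_vc_vb_v+o_P(1),\quad\text{where }
    c_v=\sum_j\eta_jd^{-j/2}(B^{j-1}\one)_v.
    $$
    By Lemma~\ref{lem:moments}, $\mean\sum_v(pc_v^2)^2=O(1/n)$. Since $2\gamma(x)\le x^2$, we obtain
    $$
    \big|\mean[e^{\ii\sum_vc_vb_v}\mid H]\big|^2=\prod_v\big(1-2p(1-p)\gamma(c_v)\big)
    \ge\exp\Big(-p(1-p)\sum_vc_v^2\Big)-o_P(1).
    $$
    The same lemma shows that the mean of $p(1-p)\sum_vc_v^2$ tends to
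    $\sum_{i,j}\eta_i\eta_jM_{i+j-2}$. By Jensen's inequality,
    $\liminf\Phi_n(\eta)\ge\exp(-\sum_{i,j}\eta_i\eta_jM_{i+j-2})$.
    By \eqref{eq:hankel}, this function has integral $\pi^{k/2}$. As $\Phi_n\ge0$, Fatou's lemma
    applies to \eqref{eq:parseval} and gives $\prob{\mathcal E}\ge(1-o(1))q_k$.
  \end{subproof}

  This completes the proof of the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $d\ge n^c$}

We begin with Part 2. Let $X$ be the number of pairs colliding at length $k$, and let
$\lambda=\binom n2q_k$.

Suppose that $d\ll n^{8/(k(k+1))}$. Then $\lambda\to\infty$, and $d^{k-2}=o(n)$ because
$8(k-2)<k(k+1)$. Lemmas \ref{lem:upper} and \ref{lem:lower} give $\mean X=(1+o(1))\lambda$.
Applying Lemma~\ref{lem:upper} with $r=2$ to disjoint and to overlapping pairs, we get
$$
\mean X(X-1)\le(1+o(1))\lambda^2+O(n^3q_k^2)=(1+o(1))\lambda^2.
$$
By Chebyshev's inequality, $X>0$ with high probability.

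Suppose that $d\gg n^{8/(k(k+1))}$, which forces $k\ge3$. Passing to a subsequence and decreasing
$k$ if possible, we may assume that $d=O(n^{8/(k(k-1))})$, and that either $d^{k-2}=O(n)$ or
$d^{k-2}\gg n$. In the first case, $\mean X=O(\lambda)=o(1)$ by Lemma~\ref{lem:upper}.
In the second case $k\ge4$, and $d^{k-3}=O(n)$ because $8(k-3)<k(k-1)$. Lemma~\ref{lem:switch} gives
$$
\mean X=O\big(n^2d^{-k(k-1)/4-1}\big)=O\big(n^2d^{-2(k-2)}\big)=o(1),
$$
where we used that $k(k-1)/4+1-2(k-2)=(k-4)(k-5)/4\ge0$.

For Part 1, note that $s$ tends to a finite limit $s_0>2$. Apply Part 2 to the largest integer
below $s_0$ and to the smallest integer above $s_0$. This gives $s_0\le\kappa(G)\le s_0+1$ with
high probability.\qed

\subsection{Proof of Theorem \ref{thm:three}}

For Part 1, let $X$ be as above with $k=3$. Lemmas \ref{lem:upper} and \ref{lem:lower} give
$\mean X=\Theta(n^2/d^3)=o(1)$ and $\mean X(X-1)=O(n^4/d^6)$. Now use
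$\mean X-\mean X(X-1)\le\prob{X>0}\le\mean X$.

For Part 2, let $p=1/2$, $R=\{1,2\}$, $B=A-pJ$, and $Y_j=(e_1-e_2)^\top B^j\one$.
Substituting $A=B+pJ$ gives
$$
D_1=Y_1,\qquad D_2=Y_2+pnD_1,\qquad D_3=Y_3+pnD_2+p(\one^\top B\one)Y_1.
$$
Fix a small $\delta>0$. By Lemma~\ref{lem:moments} with large $l$ and by Chernoff's bound,
with probability $1-O(n^{-3})$ we have $|Y_j|\le n^{j/2+\delta}$ for $j\le3$ and
$|\one^\top B\one|\le n^{1+\delta}$. On this event, $D_3=0$ implies $D_2=O(n^{1/2+2\delta})$,
and hence $D_1=O(n^\delta)$. This leaves $O(n^{1/2+3\delta})$ values for $(D_1,D_2,D_3)$.
Each has probability $O(n^{-3})$ by Lemma~\ref{lem:upper}. Thus,
$\prob{w_3(1)=w_3(2)}=O(n^{-5/2+3\delta})$, and the union bound completes the proof.\qed

\section{Random graphs of subpolynomial degree}\label{s:sparse}

In this section, $d=n^{o(1)}$ and $d-\ln n\to\infty$. Then $s\to\infty$, so Part 2 of
Theorem~\ref{thm:main} follows from Part 1. We consider lengths $k=s+O(1)$, for which
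\begin{equation}\label{eq:regime}
  k^2=o(d),\qquad k\ln d=o(d),\qquad d^k=n^{o(1)}.
\end{equation}
The letter $C$ denotes absolute constants, which may differ from line to line. Since
$n^2=d^{s(s+1)/4}$, we have
\begin{equation}\label{eq:slack}
  n^2d^{-k(k+1)/4}\le d^{-\varepsilon k/4}\ \text{ if }k\ge s+\varepsilon,\qquad
  n^2d^{-k(k+1)/4}\ge d^{\varepsilon k/4}\ \text{ if }k\le s-\varepsilon.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}: the upper bound}

We use the notation of Section~\ref{ss:layers} with $|R|=O(k)$. W.o.p.\ all degrees are at most
$d^2$, and hence $|S_1|\le n^{1/4}$.

\begin{lemma}\label{lem:sparse}
  Consider an outcome of $\cF_1$ with $|S_1|\le n^{1/4}$ and $|P_1(x_i)|\ge\tau\ge1$ for all $i\le r$.
  Then
  $$
  \prob{D_2=\ldots=D_k=0\mid\cF_1}\le
  \big(C^k\tau^{-(k-1)/2}d^{-k(k-1)/4}\big)^r+re^{-\tau d/9}+n^{-\omega(1)}.
  $$
\end{lemma}

\begin{proof}
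  W.o.p.\ each vertex has at most $d^2$ neighbors in $U_1$. Then $|S_j|\le n^{1/3}$ for all $j\le k$
  by \eqref{eq:regime}. As long as these bounds hold, the conditional mean of $|P_{j+1}(x_i)|$ in
  \eqref{eq:growth} is $(1+O(n^{-1/2}))d\,|P_j(x_i)|$. By Chernoff's bound,
  $|P_2(x_i)|\ge\tau d/2$ except with probability $e^{-\tau d/9}$. At each later step,
  $|P_{j+1}(x_i)|\ge(1-1/k)d\,|P_j(x_i)|$ except with probability
  $e^{-\Omega(d^2/k^2)}=n^{-\omega(1)}$. Outside these exceptional events, we have
  $|P_{j-1}(x_i)|\ge\tau d^{j-2}/6$ and $|U_j|\ge n/2$ for $2\le j\le k$.

  By \eqref{eq:linear}, an edge between $P_{j-1}(x_i)$ and $U_j$ adds the $i$-th unit vector to
  $D_j$. Condition on $\cF_{j-1}$ and on all pairs not of this form. Then the coordinates of $D_j$
  are independent shifted binomial variables. If the last two size bounds hold for $j$, it follows
  that $\prob{D_j=0\mid\cF_{j-1}}\le(C\tau^{-1/2}d^{-(j-1)/2})^r$. Multiply these estimates for
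  $j=2,\ldots,k$.
\end{proof}

Let $k=\lceil s+\varepsilon\rceil$ and $R=\{1,2\}$. Apply Lemma~\ref{lem:sparse} with $r=1$,
taking for $x_1$ the root with the larger set $P_1$, and let $\tau$ be the size of this set.
We have $2\tau\ge|P_1(1)|+|P_1(2)|$, and this sum has distribution $\bind(n-2,2p(1-p))$. Therefore,
$$
\mean e^{-\tau d/9}\le\big(1-2p(1-p)(1-e^{-d/18})\big)^{n-2}\le(1+o(1))e^{-2d}=o(n^{-2}).
$$
This estimate also accounts for the event $\tau=0$. Furthermore,
$\prob{\tau<d/2}=e^{-\Omega(d)}\le d^{-k}$, so that
$\mean[\tau^{-(k-1)/2};\,\tau\ge1]\le C^kd^{-(k-1)/2}$. Altogether,
$$
\prob{\bw_k(1)=\bw_k(2)}\le C^kd^{1/2-k(k+1)/4}+o(n^{-2}),
$$
which is $o(n^{-2})$ by \eqref{eq:slack}. By the union bound, $\kappa(G)\le k<s+1+\varepsilon$ with
high probability.\qed

\subsection{Walk counts in a Galton--Watson tree}

Let $\mathcal T$ be the Galton--Watson tree with offspring distribution $\mathrm{Poisson}(d)$.

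\begin{lemma}\label{lem:GW}
  There is a set of at most $C^kd^{k(k+1)/4}$ vectors that contains the vector $\bw_k$ of the root of
  $\mathcal T$ with probability at least $2/3$.
\end{lemma}

\begin{proof}
  Let $W_v$ and $K_v$ be the generating functions of the walks and of the closed walks from $v$ in
  the tree formed by $v$ and its descendants. With sums taken over the children $c$ of $v$, we have
  $$
  K_v=\frac1{1-t^2\sum_cK_c},\qquad W_v=K_v\Big(1+t\sum_cW_c\Big).
  $$
  Substitute $t=z/(\sqrt d\,(1+z^2))$ and work modulo $z^{k+1}$. In terms of
  $\hat K_v=K_v/(1+z^2)$ and $\hat W_v=W_v/(1+z^2)$, the recursions become
  \begin{equation}\label{eq:true}
    \hat K_v=\Big(1-z^2\Big(\frac1d\sum_c\hat K_c-1\Big)\Big)^{-1},\qquad
    \hat W_v=\hat K_v\Big(1+\frac z{\sqrt d}\sum_c\hat W_c\Big).
  \end{equation}

  We analyze a truncated and centered version of \eqref{eq:true}. For a series $f$ in $z$, let
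  $\|f\|_j$ and $|f|_j$ be the $\ell^1$- and $\ell^2$-norms of its coefficients of degree at most $j$.
  We omit the index when $j=k$. Note that $\|fg\|_j\le\|f\|_j\|g\|_j$ and $|fg|_j\le\|f\|_j|g|_j$.
  Let $[f]$ be the longest initial segment of $f$, possibly zero, with $\|[f]\|\le1/2$. Define
  \begin{equation}\label{eq:modified}
    \begin{aligned}
    \zeta_v&=\frac1d\sum_c(1+\epsilon_c)-1,&\qquad
    \epsilon_v&=\frac{z^2[\zeta_v]}{1-z^2[\zeta_v]},\\
    V_v&=1+\frac z{\sqrt d}\Big(\sum_cF_c-d\,\mean F\Big),&
    F_v&=(1+\epsilon_v)V_v.
    \end{aligned}
  \end{equation}
  These equations determine the coefficients in order of increasing degree. Each coefficient is a
  function of finitely many generations of descendants of $v$, the same function for all $v$,
  and it has finite moments of all orders. Here $\mean F$ is the common mean of the $F_v$.
  Symbols without a vertex subscript refer to the root. By construction,
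  $\|\epsilon\|_j\le\min(1,2\|\zeta\|_j)$.

  Suppose that $\|\zeta_v\|\le1/2$ for all $v$ of depth at most $k$. Let
  $\chi=1-z\sqrt d\,\mean F$, which is a deterministic series with constant term 1.
  Comparing \eqref{eq:true} with \eqref{eq:modified}, we see by induction on $j$ that
  $1+\epsilon_v\equiv\hat K_v$ and $F_v\equiv\chi\hat W_v$ modulo $z^{j+1}$ at all vertices of depth
  at most $k-j$. At the root, this means that for $1\le j\le k$,
  \begin{equation}\label{eq:triangular}
    [z^j]F=d^{-j/2}w_j+(\text{a fixed affine function of }w_1,\ldots,w_{j-1}).
  \end{equation}

  \begin{claim}\label{cl:zeta}
    $\prob{\|\zeta\|>1/2}=e^{-\Omega(d)}$ and $\mean\|\epsilon\|^4=O(d^{-2})$.
  \end{claim}

  \begin{subproof}
    Put $m_j=\|\mean\epsilon\|_j$ and $\rho_j=(\mean\|\zeta\|_j^2)^{1/2}$. The sum in the definition
    of $\zeta$ is compound Poisson. Hence $\mean\zeta=\mean\epsilon$, the constant term of $\zeta$ has
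    variance $1/d$, and for $i\ge1$ the coefficient $[z^i]\zeta$ has variance
    $\mean([z^i]\epsilon)^2/d$. The Minkowski and Cauchy--Schwarz inequalities give
    $\rho_j\le m_j+d^{-1/2}(1+2\sqrt k\,\rho_j)$. For large $n$, it follows that
    $$
    \rho_j\le2(m_j+d^{-1/2}).
    $$
    Next, $\|\epsilon-z^2\zeta\|_{j+2}\le6\|\zeta\|_j^2$. Indeed, the left-hand side is at most
    $2\|\zeta\|_j^2$ if $\|\zeta\|_j\le1/2$, and it is always at most $1+\|\zeta\|_j$.
    Taking expectations, we obtain
    $$
    m_{j+2}\le m_j+6\rho_j^2\le m_j+48(m_j^2+1/d).
    $$
    We have $m_0=m_1=0$, and $(48k)^2\le d$ by \eqref{eq:regime}. Induction gives $m_j\le48j/d$
    for $j\le k$. Therefore, $\mean\|\zeta\|\le\rho_k=O(d^{-1/2})$.

    Let $N$ be the number of children of the root. Adding a child or replacing the subtree of a child
    changes $\|\zeta\|$ by at most $2/d$. Thus, $\mean[\|\zeta\|\mid N]$ is a $(2/d)$-Lipschitz
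    function of $N$, and so it is at most $O(d^{-1/2})+2|N-d|/d$. Given $N\le2d$, the bounded
    differences inequality \cite{McD} shows that $\|\zeta\|$ exceeds its conditional mean by $x$ with
    probability at most $e^{-dx^2/4}$. Together with Chernoff's bound for $N$, this yields
    $$
    \prob{\|\zeta\|>Cd^{-1/2}+x}\le Ce^{-dx^2/C}\qquad\text{for }0\le x\le1.
    $$
    Both statements follow, since $\|\epsilon\|\le\min(1,2\|\zeta\|)$.
  \end{subproof}

  \begin{claim}\label{cl:F}
    $\mean|F|^2=O(k)$.
  \end{claim}

  \begin{subproof}
    Put $a_j=(\mean|F|_j^2)^{1/2}$ and $b_j=(\mean|V|_j^4)^{1/4}$. Note that $a_j\ge a_0=1$, and that
    $|F|_j\le2|V|_j$. The centered compound Poisson sum $\Sigma=\sum_cF_c-d\,\mean F$ satisfies
    $$
    \mean|\Sigma|_j^2=da_j^2,\qquad\mean|\Sigma|_j^4\le3d^2a_j^4+d\,\mean|F|_j^4.
    $$
    Hence $\mean|V|_{j+1}^2=1+a_j^2$ and $b_{j+1}\le3a_j+2d^{-1/4}b_j$. As $b_j\le b_{j+1}$,
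    we get $b_{j+1}\le4a_j$ for large $n$. Writing $F=V+\epsilon V$ and using Claim~\ref{cl:zeta},
    we obtain
    $$
    a_{j+1}\le\sqrt{1+a_j^2}+(\mean\|\epsilon\|^4)^{1/4}b_{j+1}
    \le\big(1+O(d^{-1/2})\big)\sqrt{1+a_j^2}.
    $$
    Thus, $a_k^2\le(k+1)e^{O(k/\sqrt d)}=O(k)$.
  \end{subproof}

  By Claim~\ref{cl:zeta} and \eqref{eq:regime}, the expected number of vertices $v$ of depth at most
  $k$ with $\|\zeta_v\|>1/2$ is $O(d^k)e^{-\Omega(d)}=o(1)$. So \eqref{eq:triangular} holds with high
  probability. By Claim~\ref{cl:F} and Markov's inequality, $\|F\|\le\sqrt{k+1}\,|F|\le Ck$ with
  probability at least $3/4$. This bound leaves $e^{O(k)}$ possibilities for the sequence of integer
  parts of the coefficients of $F$. Given this sequence and $w_1,\ldots,w_{j-1}$,
  Equality~\eqref{eq:triangular} leaves at most $2d^{j/2}$ values for $w_j$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: the lower bound}

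Let $k=\lfloor s-\varepsilon\rfloor$. Call a rooted tree of depth at most $k$ \emph{tame} if its root
has at least $d/2$ children and no vertex has more than $2d$ children. A tame tree has $n^{o(1)}$
vertices. Let $\mathcal T_k$ consist of the vertices of $\mathcal T$ of depth at most $k$.
This tree is tame with probability $1-O(d^k)e^{-\Omega(d)}=1-o(1)$. Let $q$ be the probability that two
independent copies of $\mathcal T_k$ are both tame and have the same vector $\bw_k$ at the root.
Lemma~\ref{lem:GW} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:q}
  q\ge C^{-k}d^{-k(k+1)/4}.
\end{equation}
By \eqref{eq:slack}, $n^2q\to\infty$.

The \emph{ball} of a vertex $x$ in $G$ is the graph rooted at $x$ that is formed by all edges with an
end at distance less than $k$ from $x$. It determines $\bw_k(x)$. Consider $l\le4$ tame trees that
have, in total, $a$ edges and $b$ vertices of depth less than $k$. Let $\omega$ be the product of
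their numbers of root-preserving automorphisms. The probability that $l$ given vertices have
vertex-disjoint balls isomorphic to these trees is
$$
\frac{(n-l)!}{(n-l-a)!\,\omega}\,p^a(1-p)^{bn-O((a+l)^2)}=(1+o(1))\frac{d^ae^{-db}}\omega,
$$
uniformly over the trees. The last fraction is the probability of obtaining the same trees from $l$
independent copies of $\mathcal T_k$.

Let $X$ count the pairs of vertices that collide at length $k$ and whose balls are disjoint tame trees.
By the above, $\mean X=(1+o(1))\binom n2q\to\infty$. Likewise, the terms of $\mean X(X-1)$ in which
two pairs have four disjoint balls add up to $(1+o(1))(\mean X)^2$.

In every other term, the two pairs share a vertex or are joined by a shortest path of length at most
$2k$. Let $R$ consist of the vertices of the two pairs and of this path, if there is one.
The expected number of such configurations in $G$ is
$$
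O(n^3)+O(n^4)\sum_{l\le2k}n^{l-1}p^l=n^{3+o(1)}.
$$
Fix a configuration, condition on $G[R]$, and name the pairs $(x_1,y_1),(x_2,y_2)$ as in
Section~\ref{ss:layers}. If both pairs are counted by $X$, then $\deg x_i\ge d/2$.
We have $|R|=o(d)$. The probability that at least $d/8$ vertices outside $R$ are adjacent both to
$x_i$ and to another root is at most $(n|R|p^2)^{d/8}=n^{-\omega(1)}$. So w.o.p.\ the inequality
$\deg x_i\ge d/2$ implies $|P_1(x_i)|\ge d/4$. By Lemma~\ref{lem:sparse} with $r=2$ and $\tau=d/4$,
and by \eqref{eq:q}, both pairs are counted by $X$ with conditional probability at most
$$
C^kd^{1-k(k+1)/2}+n^{-\omega(1)}\le n^{o(1)}q^2.
$$
These terms contribute at most $n^{3+o(1)}q^2=o((\mean X)^2)$ in total. By Chebyshev's inequality,
$X>0$ with high probability, and then $\kappa(G)\ge k+1>s-\varepsilon$.
This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
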